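\documentclass[reqno,12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsfonts, amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\usepackage{hyperref}

\begin{document}

\title[Differential substitutions of arbitrary order]{On differential substitutions of arbitrary order and the Darboux integrability of hyperbolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study differential substitutions of arbitrary order between scalar equations $u_{xy}=F(x,y,u,u_x,u_y)$. Every such substitution preserves the Darboux integrability in both directions, and we give an exact formula for the smallest orders of the integrals. Our main result concerns equations that cannot be brought by invertible substitutions to an equation with a first-order integral. We prove that any substitution onto such an equation is a composition of first-order substitutions. Moreover, a single non-invertible factor suffices unless the equation is linear or of Burgers type up to a point transformation. An example shows that the assumption on first-order integrals cannot be dropped.
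\end{abstract}

\maketitle

\section{Introduction}

Consider a scalar hyperbolic equation
\begin{equation}\label{hyp}
u_{xy}=F(x,y,u,u_x,u_y).
\end{equation}
We write $u_i=\partial^iu/\partial x^i$ and $\bar u_j=\partial^ju/\partial y^j$. The symbols $D_x$, $D_y$ stand for the total derivatives in which the mixed derivatives of $u$ are eliminated by means of~\eqref{hyp}. An \emph{$x$-integral of order} $k\ge1$ is a function $w(x,y,u,u_1,\dots,u_k)$ with $w_{u_k}\ne0$ and $D_y(w)=0$, and $y$-integrals are defined symmetrically. An equation with integrals of both kinds is \emph{Darboux integrable}. The standard example is the Liouville equation $u_{xy}=e^u$.

The search for such equations goes back to Goursat~\cite{Gurs}, and a large list is given in~\cite{ZhSok}. Startsev~\cite{St23} proposed to test and extend lists of this kind by two first-order transformations: the invertible substitutions of~\cite{Yam,SvSok} and the passage to the potential of a conservation law. He proved that both preserve the Darboux integrability, and later used the first to construct a new family of Darboux integrable equations~\cite{St26}. For the second transformation, \cite{St23} gives only upper bounds on the smallest orders of the integrals and notes that these bounds are often not attained. One may also ask whether substitutions of higher order give anything that first-order ones do not.

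In section~\ref{subs} we extend Theorems~1 and~2 of~\cite{St23} to all differential substitutions and to both directions, and replace the bounds by an equality (Theorem~\ref{t1} and Corollary~\ref{c1}).

Section~\ref{fact} contains the main results. We call an equation \emph{exceptional} if the invertible substitutions of~\cite{Yam,SvSok} bring it to an equation with a first-order integral. Theorem~\ref{t3} states that \emph{every substitution onto a non-exceptional equation is a composition of first-order substitutions}. No integrability or linearity is assumed. Theorem~\ref{t2} shows that one non-invertible factor is enough, unless the equation is point equivalent to a linear one or to the \emph{Burgers type equation}
\begin{equation}\label{bur}
u_{xy}=D_x\bigl(\alpha(x,y)e^u\bigr)+D_y\bigl(\beta(x,y)e^{-u}\bigr).
\end{equation}
In section~\ref{exam} we give examples. One of them shows that the factorization fails in every order for the wave equation, which is exceptional. For exceptional equations, which include the Liouville equation and the family of~\cite{St26}, we prove only Theorem~\ref{t1} and Corollary~\ref{c1}, and we do not classify the substitutions.

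The closest earlier results known to us are the following. For linear substitutions between linear equations, the factorization into first-order steps was conjectured by Darboux and proved by Shemyakova~\cite{Shem}. First-order substitutions onto the equations $u_{xy}=F(u)$ were studied in~\cite{KPZ}. We know of no factorization theorem or bound on the order for general non-linear equations~\eqref{hyp}. The principle that B\"acklund transformations carry the Darboux integrability from one equation to another is classical, and \cite{AF} gives a modern treatment. So the point of Theorem~\ref{t1} is the formula for the orders. The equation~\eqref{bur}, its linearization and its infinite sequence of invertible substitutions appear in~\cite{SvSok} (see also~\cite{St26}). Our proofs use the prolongation method of Wahlquist and Estabrook~\cite{WE} and Sokolov's idea~\cite{Sok} of obtaining substitutions from pseudosymmetries.

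All functions are analytic (real or complex), and all considerations are local. We work near a generic point, so we may divide by non-zero functions and use the implicit function theorem. The independent variables are never changed, and a point transformation means $\tilde u=\lambda(x,y,u)$. Each statement has a counterpart with $x$ and $y$ interchanged, which we use without a separate proof.

\section{Differential substitutions and integrals}\label{subs}

\subsection{Type and rank of a substitution}

Along with~\eqref{hyp}, consider an equation
\begin{equation}\label{src}
v_{xy}=G(x,y,v,v_x,v_y).
\end{equation}
A \emph{differential function} of $v$ is a function $h$ of finitely many of the variables $x,y,v,v_i,\bar v_j$. Let $\ord_xh$ be the largest $i\ge1$ such that $h$ depends on $v_i$, and put $\ord_xh=0$ if there is no such $i$. We define $\ord_yh$ in the same way. The operator $D_x$ raises a positive $x$-order by exactly one and never raises the $y$-order.

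We say that a differential function $f$ defines a \emph{substitution $u=f$ of~\eqref{src} onto~\eqref{hyp}} if $D_xD_y(f)=F(x,y,f,D_x(f),D_y(f))$ and the functions
\begin{equation}\label{jets}
x,\quad y,\quad f,\quad D_x^i(f),\quad D_y^j(f),\qquad i,j\ge1,
\end{equation}
are functionally independent. The latter condition means that the images of solutions obey no differential constraint apart from~\eqref{hyp}. It allows us to treat differential functions of $u$ as differential functions of $v$. We call~\eqref{src} the \emph{source} and~\eqref{hyp} the \emph{target}. A substitution is of \emph{first order} if $f=f(x,y,v,v_x,v_y)$.

\begin{lemma}\label{ltype}
For any substitution there are integers $a$, $b$ such that
\[ \ord_xD_x^n(f)=n+a,\qquad \ord_yD_y^n(f)=n+b \]
for all large $n$. We have $a\ge1$ if and only if $\ord_xf\ge1$, and then $a=\ord_xf$. The pairs $(a,b)$ add under composition. The number $r=a+b$ is non-negative, and $r$ suitable functions complete~\eqref{jets} to a system of coordinates on the space of the variables $x,y,v,v_i,\bar v_j$.
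\end{lemma}

We call $(a,b)$ the \emph{type} and $r$ the \emph{rank} of the substitution. Thus the rank is the number of constants in the preimage of a solution, and a substitution is invertible exactly when $r=0$. A first-order substitution has rank at most $2$.

\begin{proof}
If all $D_x^n(f)$ had zero $x$-order, they would depend on a fixed finite set of variables, contrary to their independence. So from some $n$ on, the order grows by one at each step, and this defines $a$. The growth starts at $n=0$ if $\ord_xf\ge1$. Otherwise $\ord_xD_x^n(f)\le n$ and $a\le0$.

Let $v$ itself be given by a substitution of type $(a',b')$. For large $n$, the argument $v_{n+a}$ of $D_x^n(f)$ acquires the $x$-order $n+a+a'$, and the other arguments acquire smaller orders. This gives the additivity.

For large $n$, the $2n+3$ independent functions~\eqref{jets} with $i,j\le n$ depend on the $2n+3+r$ variables $x,y,v,v_1,\dots,v_{n+a},\bar v_1,\dots,\bar v_{n+b}$. We complete them by $r$ functions. The remaining $v_i$, $\bar v_j$ are then found one after another from the remaining functions~\eqref{jets}.
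\end{proof}

A vector field is \emph{vertical} if it annihilates all the functions~\eqref{jets}. By Lemma~\ref{ltype}, vertical fields form an $r$-dimensional space $V$ over the field of differential functions of $v$. This space is invariant under $\ad D_x$ and $\ad D_y$, because the total derivatives map functions of~\eqref{jets} to functions of~\eqref{jets}.

\subsection{Invertible substitutions}

Suppose that~\eqref{hyp} can be written as
\begin{equation}\label{cl}
D_x\bigl(\varphi(x,y,u,u_y)\bigr)=\psi(x,y,u,u_y),\qquad \varphi_{u_y}\psi_u-\varphi_u\psi_{u_y}\ne0 .
\end{equation}
Then $U=\varphi$ and $W=u$ satisfy a system
\begin{equation}\label{sys}
U_x=P(x,y,U,W),\qquad W_y=Q(x,y,U,W),\qquad P_WQ_U\ne0 .
\end{equation}
Eliminating $W$, we get an equation of the form~\eqref{hyp} for $U$. This is the invertible substitution of~\cite{Yam,SvSok}. We call it, as well as its counterpart with $x$ and $y$ interchanged, a \emph{Laplace transformation}. The function $\varphi$ satisfies $\varphi_u+F_{u_x}\varphi_{u_y}=0$ and is therefore unique up to a point transformation. The substitution $U=\varphi$ has type $(-1,1)$. Its inverse is the Laplace transformation in the other direction and has type $(1,-1)$.

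An equation is \emph{exceptional} if a finite (possibly empty) sequence of Laplace transformations takes it to an equation with a first-order $x$- or $y$-integral.

\begin{lemma}\label{lshift}
Let $f$ be a substitution of rank $r$ onto a non-exceptional equation, and let $0\le j\le r$. Then $f$ followed by a suitable sequence of Laplace transformations has type $(j,r-j)$.
\end{lemma}

\begin{proof}
Let $f$ have type $(a,b)$ with $a>j$, so that $a=\ord_xf\ge1$. The functions $f$ and $D_y(f)$ do not depend on $v_{a+1}$. The functions $D_x(f)$ and $D_xD_y(f)$ are affine in $v_{a+1}$, and $D_x(f)$ does depend on it. Hence $F$ is affine in $u_x$.

Choose a solution $\varphi(x,y,u,u_y)$ of $\varphi_u+F_{u_x}\varphi_{u_y}=0$ with $\varphi_{u_y}\ne0$. Then $D_x(\varphi)=\psi(x,y,u,u_y)$. If $\psi$ were a function of $x,y,\varphi$, a first integral of this ordinary differential equation would be a first-order $y$-integral. So~\eqref{cl} holds, and the Laplace transformation changes the type to $(a-1,b+1)$. We repeat this step until the type is $(j,r-j)$. If $a<j$, then $b\ge1$ and we argue symmetrically.
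\end{proof}

\subsection{Preservation of the Darboux integrability}

We use the following fact (see~\cite{ZhIzv,ZhSok}). If $w$ is an $x$-integral of the smallest order, then every function annihilated by $D_y$ is a function of $x,w,D_x(w),D_x^2(w),\dots$ If there are no $x$-integrals, every such function depends on $x$ alone.

\begin{theorem}\label{t1}
Let a substitution of type $(a,b)$ and rank $r$ map~\eqref{src} onto~\eqref{hyp}. Then~\eqref{src} has an $x$-integral if and only if~\eqref{hyp} has one. The smallest orders $k'$ and $k$ of the $x$-integrals of~\eqref{src} and~\eqref{hyp} satisfy
\begin{equation}\label{ordf}
k'=k+a-d,\qquad 0\le d\le r .
\end{equation}
Here $d$ is the largest number of $x$-integrals of~\eqref{src} that form an independent system together with the functions~\eqref{jets}.
\end{theorem}

For $y$-integrals we get $m'=m+b-\bar d$ with $0\le\bar d\le r$ in the same way. In particular, the source and the target are Darboux integrable simultaneously. Theorem~1 of~\cite{St23} corresponds to the case $r=0$.

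\begin{proof}
Let $w$ be an $x$-integral of~\eqref{hyp} of order $k$. As a function of $v$, it is annihilated by $D_y$, and $\ord_xD_x^n(w)=n+k+a$ for large $n$. So it is an $x$-integral of~\eqref{src} of order $k+a$.

Conversely, let $\theta$ be an $x$-integral of~\eqref{src} of the smallest order $k'$, and put $\theta_i=D_x^i(\theta)$. By Lemma~\ref{ltype}, there is a first index $e\le r$ for which
\[ \theta_e=\Phi(\theta_0,\dots,\theta_{e-1};\,x,y,u,u_1,\bar u_1,\dots). \]
Applying $D_x$, we see that all subsequent $\theta_i$ have expressions of the same kind. Hence $e=d$.

The arguments of $\Phi$ are independent, and $D_y(\theta_i)=0$. So, for any fixed values of its first $d$ arguments, $\Phi$ is annihilated by the operator $D_y$ of~\eqref{hyp}. Since $x,\theta_0,\dots,\theta_d$ are independent, $\Phi$ is not a function of $x$ and those $d$ arguments alone. Therefore \eqref{hyp} has an $x$-integral $w$ of the smallest order $k$, and
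\begin{equation}\label{phi}
\theta_d=\tilde\Phi(\theta_0,\dots,\theta_{d-1};\,x,w,\dots,D_x^l(w)),
\end{equation}
where $l\ge0$ and $\tilde\Phi$ depends on its last argument.

On the other hand, $w$ is a function of $x,\theta_0,\dots,\theta_s$ that depends on $\theta_s$, where $s=k+a-k'$. Solving for $\theta_s$, we get $d\le s$. If $s>d$, then the right-hand side of~\eqref{phi} depends on $\theta_{s+l}$ and the left-hand side does not. Thus $s=d$.
\end{proof}

Now let~\eqref{hyp} have a conservation law
\begin{equation}\label{hcl}
D_x\bigl(\varphi(x,y,u,u_y)\bigr)=D_y\bigl(\omega(x,y,u)\bigr),\qquad \varphi_{u_y}\omega_u\ne0 .
\end{equation}
Its potential is defined by $v_x=\omega$, $v_y=\varphi$. It satisfies an equation~\eqref{src}, which is mapped onto~\eqref{hyp} by a substitution $u=f(x,y,v_x)$ of type $(1,0)$. Theorem~2 of~\cite{St23} gives $k'\le k+1$ and $m'\le m$ in this situation. The exact values are as follows.

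\begin{corollary}\label{c1}
For the potential equation, $k'=k$ if $\varphi=D_y(h)$ for some differential function $h$ of $u$, and $k'=k+1$ otherwise. Likewise, $m'=m-1$ if $\omega=D_x(\bar h)$ for some differential function $\bar h$ of $u$, and $m'=m$ otherwise.
\end{corollary}

\begin{proof}
The function $v$ completes~\eqref{jets} to a system of coordinates. So $d=1$ exactly when some $x$-integral $\theta$ depends on $v$ in these coordinates. If $\varphi=D_y(h)$, then $v-h$ is such an integral. Conversely, given $\theta$, we solve the equation $\theta=\mathrm{const}$ in the form $v=h$. Then $D_y(\theta)=0$ and $D_y(v)=\varphi$ yield $D_y(h)=\varphi$. The number $\bar d$ is found in the same way.
\end{proof}

\section{Factorization of substitutions}\label{fact}

\subsection{The main statements}

\begin{theorem}\label{t2}
A non-exceptional equation~\eqref{hyp} is the target of a substitution of rank $r\ge3$ if and only if it is point equivalent to a linear equation or to an equation~\eqref{bur}. In these two cases it is the target of substitutions of every rank.
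\end{theorem}

\begin{theorem}\label{t3}
Every substitution onto a non-exceptional equation is a composition of first-order substitutions. More precisely, a substitution of rank $r$ is obtained by applying, in this order,
\begin{enumerate}
\item $\max(r-2,0)$ substitutions of the form $\tilde v=z(x,y,v,v_x)$, each of rank $1$;
\item one first-order substitution of rank $\min(r,2)$;
\item Laplace transformations.
\end{enumerate}
If the target is linear, each substitution in item~$(1)$ is $\tilde v=v_x$ up to point transformations.
\end{theorem}

Thus, for a linear non-exceptional target, all factors but one belong to the two kinds considered in~\cite{St23}. For Darboux integrable equations we get the following.

\begin{corollary}\label{c2}
Let~\eqref{hyp} be Darboux integrable and non-exceptional. Then any substitution onto it has rank at most $2$ and is a first-order substitution followed by Laplace transformations. In particular, a sequence of Laplace transformations and passages to potentials that starts at~\eqref{hyp} contains at most two passages to potentials. Also, every substitution of~\eqref{hyp} onto itself is invertible.
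\end{corollary}

\begin{proof}
By Lemma~\ref{lmod} below, non-exceptional linear and Burgers type equations have no integrals. So the first claim follows from Theorems~\ref{t2} and~\ref{t3}. The other two claims hold because ranks add under composition.
\end{proof}

We shall meet the two classes of Theorem~\ref{t2} in the form of the systems
\begin{alignat}{2}
U_x&=pW,&\qquad W_y&=qU,\qquad pq\ne0, \label{L}\\
U_x&=UW+p,&\qquad W_y&=UW+q. \label{B}
\end{alignat}
Here and below $p$, $q$ are functions of $x$, $y$. The next lemma is essentially contained in~\cite{SvSok,St26}.

\begin{lemma}\label{lmod}
Let the equation for $U$ defined by~\eqref{L} or~\eqref{B} be non-exceptional. Then this equation and all its iterated Laplace transforms are point equivalent to linear equations or to equations~\eqref{bur}, respectively. The Laplace transformations can be iterated indefinitely in both directions, and none of these equations has an integral.
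\end{lemma}

\begin{proof}
A linear equation without first-order integrals has both Laplace transforms, and they are linear.

In the case~\eqref{B}, choose $\alpha\ne0$ with $(\ln\alpha)_{xy}=q-p$ and put $\beta=p/\alpha$. Then $U=\alpha e^u$ turns the equation for $U$ into~\eqref{bur}. If $p=0$, it has the integral $u_y-\alpha e^u$. So $p\ne0$ and, by symmetry, $q\ne0$. The functions
\[ \tilde U=-q/W,\qquad \tilde W=W-W_x/W+q_x/q \]
satisfy~\eqref{B} with $\tilde p=q$ and $\tilde q=2q-p+(\ln q)_{xy}$. This formula and its symmetric counterpart show that both Laplace transforms again come from systems~\eqref{B}.

In both cases the Laplace transformations can therefore be iterated indefinitely. By~\eqref{ordf} with $r=0$, each step in a suitable direction would lower the smallest order of an integral by one. Hence there are no integrals.
\end{proof}

\subsection{Reduction to commutation relations}

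In this subsection and the next, $f$ is a substitution of rank $r\ge3$ onto a non-exceptional equation. We put
\[ n=r-2\ge1,\qquad \zeta=(v,v_1,\dots,v_n,\bar v_1). \]
A \emph{fibre field} is a vector field in the $r$ variables $\zeta$ whose coefficients depend on $x,y,\zeta$.

\begin{lemma}\label{lbil}
Laplace and point transformations turn $f$ into functions $U(x,y,\zeta,\bar v_2)$ and $W(x,y,\zeta,v_{n+1})$ with the following properties. They satisfy a system~\eqref{sys} in which $P$ and $Q$ are affine in each of the variables $U$, $W$. On functions of $x,y,\zeta$ we have
\begin{equation}\label{dd}
D_x=A+WX,\qquad D_y=B+UY,
\end{equation}
where $A-\partial_x$, $B-\partial_y$, $X$, $Y$ are fibre fields, and $X$, $Y$ are non-zero multiples of $\partial_{v_n}$, $\partial_{\bar v_1}$, respectively. Finally,
\begin{equation}\label{we}
[A+WX,\;B+UY]=QX-PY
\end{equation}
identically in the parameters $U$, $W$.
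\end{lemma}

\begin{proof}
Lemma~\ref{lshift} and its proof give $W$ of type $(n+1,1)$ and its Laplace transform $U$ of type $(n,2)$. By Lemma~\ref{ltype}, they depend on the indicated variables, and $U_{\bar v_2}W_{v_{n+1}}\ne0$.

Since $\ord_xU=n\ge1$, the function $D_x(U)=P(x,y,U,W)$ is affine in $v_{n+1}$. Take $U$ as a coordinate instead of $\bar v_2$ and fix its value $U_0$. We see that $P(x,y,U_0,W)$ is affine in $v_{n+1}$, and we take this function as the new $W$. In the same way, $D_y(W)$ is affine in $\bar v_2$, and a point transformation makes $U$ affine in $\bar v_2$.

The functions $D_x(\bar v_2)=D_y(G)$ and $D_y(v_{n+1})=D_x^n(G)$ are affine in $\bar v_2$ and $v_{n+1}$, respectively. So $D_x(U)$ and $D_y(W)$ are now affine in each of $\bar v_2$, $v_{n+1}$. Hence $P$ and $Q$ are affine in each of $U$, $W$.

Among the components of $D_x(\zeta)$, only $D_x(v_n)=v_{n+1}$ is not a function of $x,y,\zeta$, and it is affine in $W$. The same holds for $D_y(\zeta)$, $\bar v_2$ and $U$. This gives~\eqref{dd}. The relation~\eqref{we} is the identity $[D_x,D_y]=0$ on functions of $x,y,\zeta$.
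\end{proof}

The lemma remains valid after affine changes of $U$ and of $W$ with coefficients depending on $x,y$. We use such changes to normalize the system. There are three cases.

If neither $P$ nor $Q$ contains $UW$, the system is linear. We subtract a particular solution and rescale $U$, $W$ to obtain~\eqref{L}.

If exactly one of them contains $UW$, we may assume that it is $Q$. Indeed, Lemma~\ref{lmix} below uses only~\eqref{we} and $X,Y\ne0$, which are symmetric in $x$, $y$. We rescale $U$ to remove the term $U$ from $P$, and rescale $W$ to make $P_W=1$. Then we shift $U$, $W$ to remove the linear terms from $Q$. The result is
\begin{equation}\label{M}
U_x=W+p,\qquad W_y=g(x,y)\,UW+q,\qquad g\ne0 .
\end{equation}

If both contain $UW$, rescalings and shifts give
\begin{equation}\label{N}
U_x=UW+\gamma(x,y)\,U+p,\qquad W_y=UW+\delta(x,y)\,W+q .
\end{equation}

\subsection{Proof of Theorem~\ref{t2}}

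The following observation will be used twice. Let $Z_i$, $Z_j'$ be fibre fields and let $h$ be a function. Then, at any point,
\begin{equation}\label{rk}
\operatorname{rank}\bigl([Z_i,Z'_j](h)\bigr)_{i,j}\le 2r .
\end{equation}
Indeed, the $(i,j)$ entry is the sum over the $r$ variables $\zeta^l$ of
\[ Z_i(\zeta^l)\,\partial_{\zeta^l}Z'_j(h)-Z'_j(\zeta^l)\,\partial_{\zeta^l}Z_i(h), \]
so the matrix is a sum of $2r$ matrices of rank at most one.

\begin{lemma}\label{lmix}
The case~\eqref{M} is impossible.
\end{lemma}

\begin{proof}
For~\eqref{M}, the relation~\eqref{we} reads
\[ [X,Y]=gX,\qquad [A,Y]=0,\qquad [X,B]=-Y,\qquad [A,B]=qX-pY . \]
Put $t=\ad Y$ and $X_i=(\ad A)^iX$. The operator $t$ commutes with $\ad A$, and $tX=-gX$. Further, $[X,tB]=-gY-g_yX$, and $[X,tZ]=(t+g)[X,Z]$ for every fibre field $Z$. Therefore
\begin{equation}\label{tk}
[A,t^kB]=q(-g)^kX\quad(k\ge1),\qquad [X,t^kB]=-g^kY\quad(k\ge2).
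\end{equation}

\emph{Step 1: $g_x=0$.} Let $\pi$ be a polynomial with constant coefficients that is divisible by $t^2$, and put $B_\pi=\pi(t)B$. This is a fibre field. By~\eqref{tk}, we have $[X,B_\pi]=-\pi(g)Y$ and
\[ [X_{i+1},B_\pi]=[A,[X_i,B_\pi]]-q\,\pi(-g)\,[X_i,X]. \]
By induction, there are fibre fields $Z_{il}$ such that
\begin{equation}\label{xb}
[X_i,B_\pi]=-\partial_x^i\bigl(\pi(g)\bigr)Y+\sum_{l<i}\partial_x^l\bigl(q\,\pi(-g)\bigr)Z_{il}.
\end{equation}
Suppose that $g=g_0\ne0$ and $g_x\ne0$ at a point $(x_0,y_0)$. Take
\[ \pi_j=t^2(t+g_0)^{2r}(t-g_0)^j,\qquad 0\le j\le2r . \]
For $i\le2r$, the sum in~\eqref{xb} vanishes at $(x_0,y_0)$. At the same point, $\partial_x^i(\pi_j(g))$ is zero for $i<j$ and non-zero for $i=j$. If $Y(h)\ne0$, the matrix $[X_i,B_{\pi_j}](h)$, $0\le i,j\le 2r$, is thus triangular and non-degenerate. This contradicts~\eqref{rk}.

So $g=g(y)$. Replacing $U$, $W$ by $gU+g_y/g$, $gW$, we obtain~\eqref{M} with $g=1$. Now $[X,t^kB]=-Y$ for all $k\ge0$.

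\emph{Step 2: $p=0$.} Put
\[ E=\tfrac12(t^2+t)B,\qquad H=(1-t^2)B,\qquad M=[Y,H],\qquad E'=[H,E]. \]
The fields $E$, $M$, $E'$ are fibre fields. From~\eqref{tk} we get
\[ [E,X]=Y,\quad [A,E]=0,\quad [H,X]=0,\quad [H,A]=pY,\quad [M,X]=[M,A]=0 . \]
The Jacobi identity then gives
\[ [E,X_1]=0,\qquad [H,X_1]=-pX,\qquad [E',X]=-M,\qquad [E',X_1]=pY . \]
Let $T_i=(\ad X)^iX_1$. These fields commute with $M$, and $[Y,T_i]=-(i+1)T_i$. By induction on $i$,
\[ [E,T_i]=c_iT_{i-1}\quad(i\ge1),\qquad c_i=-i(i+1)/2 . \]
Also $[E',T_i]=[X,[E',T_{i-1}]]$, so $[E',T_1]=pX$ and $[E',T_i]=0$ for $i\ge2$.

For $E_j=(\ad E)^jE'$ we have
\[ \ad E_j=\sum_{l=0}^j(-1)^l\binom jl(\ad E)^{j-l}\,\ad E'\,(\ad E)^l . \]
Consequently,
\[ [E_j,T_{i+1}]=0\quad(i>j),\qquad [E_j,T_{j+1}]=(-1)^jc_2\cdots c_{j+1}\,pX . \]
If $p\ne0$ and $X(h)\ne0$, the matrices $[E_j,T_{i+1}](h)$, $0\le i,j\le N$, are triangular and non-degenerate for every $N$. This contradicts~\eqref{rk}.

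We are left with $U_x=W$, $W_y=UW+q$, that is, $U_{xy}=UU_x+q$. This equation has the first-order integral $U_y-U^2/2-\int q\,dx$, although the target is non-exceptional.
\end{proof}

\begin{lemma}\label{llog}
In the case~\eqref{N} we have $\gamma=\delta=0$.
\end{lemma}

\begin{proof}
Here~\eqref{we} reads
\begin{equation}\label{relB}
[X,Y]=X-Y,\quad [A,Y]=-\gamma Y,\quad [X,B]=\delta X,\quad [A,B]=qX-pY .
\end{equation}
The fields $X$, $Y$ are pointwise independent and annihilate $x$, $y$ and $\tau=(v,v_1,\dots,v_{n-1})$. A simply transitive action of a Lie algebra is locally unique. So we can replace $v_n$, $\bar v_1$ by coordinates $S$, $R$ in which
\[ X=\Delta\,\partial_S,\qquad Y=-\Delta\,\partial_R,\qquad \Delta=R-S\ne0 . \]
The second relation in~\eqref{relB} shows that $A(\tau)$ and $A(S)$ do not depend on $R$. It also gives $Y(A(\Delta)/\Delta)=-\gamma$. Since $Y(\ln\Delta)=-1$, the function $A(\Delta)/\Delta-\gamma\ln\Delta$ does not depend on $R$ either. In the same way, $B(\tau)$, $B(R)$ and $B(\Delta)/\Delta-\delta\ln\Delta$ do not depend on $S$.

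Let $\mathcal R$ be the ring of finite sums of products of a function of $x,y,\tau,S$ and a function of $x,y,\tau,R$. We have shown that
\[ A=A_0+\gamma\Delta\ln\Delta\;\partial_R,\qquad B=B_0-\delta\Delta\ln\Delta\;\partial_S, \]
where the coefficients of $A_0$, $B_0$ lie in $\mathcal R$. Every component of the last relation in~\eqref{relB} is therefore a polynomial in $\ln\Delta$ over $\mathcal R$.

Such a polynomial vanishes only if all its coefficients vanish. Indeed, fix generic values of $x,y,\tau$. A non-trivial relation would make the functions $\ln(R-S_k)$ of the variable $R$, for infinitely many distinct constants $S_k$, algebraic over one finitely generated field of functions of $R$. This is impossible because these logarithms are algebraically independent.

The coefficient of $\ln^2\Delta$ in the $S$-component and the coefficient of $\ln\Delta$ in the $\tau$-components give
\[ \gamma\delta=0,\qquad \gamma\,\partial_RB(\tau)+\delta\,\partial_SA(\tau)=0 . \]
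The vector $\partial_RB(\tau)$ is non-zero because $B(v)=\bar v_1$ and $Y(\bar v_1)\ne0$. The vector $\partial_SA(\tau)$ is non-zero because $A(v_{n-1})=v_n$ and $X(v_n)\ne0$. Hence $\gamma=\delta=0$.
\end{proof}

Thus the system of Lemma~\ref{lbil} is~\eqref{L} or~\eqref{B}. Together with Lemma~\ref{lmod}, this proves the ``only if'' part of Theorem~\ref{t2}.

For the converse, consider a linear equation. After a shift of $u$, it has the form $u_{xy}+c_1u_x+c_2u_y+c_0u=0$. Take a solution $\kappa\ne0$ of the adjoint equation with $\kappa_x\ne c_2\kappa$. Then
\[ D_x\bigl(\kappa(u_y+c_1u)\bigr)=D_y\bigl((\kappa_x-c_2\kappa)u\bigr) \]
is a conservation law~\eqref{hcl}, and its potential again satisfies a linear equation. Repeating this step, we obtain substitutions of every rank.

A non-exceptional equation~\eqref{bur} has $\alpha\ne0$, so it comes from a system~\eqref{B} as in the proof of Lemma~\ref{lmod}. Let $\mu(x,y)$ satisfy $\mu_y=p-q$. The formulas
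\[ U=-\chi_y/\chi,\qquad W=-\chi_x/\chi-\mu \]
map solutions of the linear equation $\chi_{xy}+\mu\chi_y+p\chi=0$ to solutions of~\eqref{B}, and the first of them is a substitution of type $(0,1)$. Composing it with the substitutions just constructed, we again obtain every positive rank. Theorem~\ref{t2} is proved.

\subsection{Proof of Theorem~\ref{t3}}

We first find a vertical pseudosymmetry and then pass to its invariants.

\begin{lemma}\label{lline}
For a substitution of rank $r\ge3$ onto a non-exceptional equation, there is a non-zero $Z\in V$ such that $[D_x,Z]$ and $[D_y,Z]$ are proportional to $Z$. If the system of Lemma~\ref{lbil} is~\eqref{L}, both commutators can be made zero.
\end{lemma}

\begin{proof}
We use $x,y,\zeta,D_x^i(W),D_y^j(U)$ as coordinates. Then any fibre field $Z$ is an element of $V$, and
\[ [D_x,Z]=[A,Z]+W[X,Z],\qquad [D_y,Z]=[B,Z]+U[Y,Z]. \]
Put $\varepsilon=0$ in the case~\eqref{L} and $\varepsilon=1$ in the case~\eqref{B}, and define
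\[ \xi_0=X-\varepsilon Y,\qquad \xi_{j+1}=[A,\xi_j]. \]
For $1\le i\le n$ we have $[A,\partial_{v_i}]\equiv-\partial_{v_{i-1}}$ modulo $\partial_{v_n},\partial_{\bar v_1}$, while $[A,\partial_{\bar v_1}]\equiv0$ modulo the same fields. So $Y,\xi_0,\dots,\xi_n$ is a basis of the fibre fields.

\emph{Step 1.} Suppose that $s\ge1$ and $[\xi_0,\xi_j]=0$ for all $j<s$. We claim that
\begin{equation}\label{claim}
[Y,\xi_j]=-\varepsilon\xi_j\quad(j\le s),\qquad [\xi_0,[B,\xi_s]]=0,\qquad [[B,\xi_0],\xi_s]=0 .
\end{equation}

In the case~\eqref{L}, the relation~\eqref{we} reads
\[ [X,Y]=0,\qquad [A,Y]=qX,\qquad [B,X]=pY,\qquad [A,B]=0 . \]
The first equality in~\eqref{claim} follows from $[Y,\xi_{j+1}]=[A,[Y,\xi_j]]-q[\xi_0,\xi_j]$. The field $[B,\xi_s]=(\ad A)^s(pY)$ is a combination of $Y,\xi_0,\dots,\xi_{s-1}$ with coefficients depending on $x,y$, which gives the second equality. The third is $p[Y,\xi_s]=0$.

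In the case~\eqref{B}, we have~\eqref{relB} with $\gamma=\delta=0$. The first equality in~\eqref{claim} holds because $[Y,\xi_0]=-\xi_0$ and $[A,Y]=0$. The field $\eta=[B,\xi_0]=[Y,B]$ satisfies $[A,\eta]=-q\xi_0$ and $[X,\eta]=-\eta$. Since $[A,B]=q\xi_0+(q-p)Y$, we get
\[ [B,\xi_{j+1}]=[A,[B,\xi_j]]-q[\xi_0,\xi_j]+(q-p)\xi_j,\qquad [B,\xi_1]=-p\xi_0 . \]
So $[B,\xi_s]$ is a combination of $\xi_0,\dots,\xi_{s-1}$ with coefficients depending on $x,y$, and the second equality follows. Finally, $[\eta,\xi_0]=\eta+[Y,\eta]$ commutes with $A$, and
\[ [\eta,\xi_{j+1}]=[A,[\eta,\xi_j]]+q[\xi_0,\xi_j]. \]
Hence $[\eta,\xi_j]=0$ for $1\le j\le s$, which proves the third equality.

\emph{Step 2.} Suppose that some $[\xi_0,\xi_s]$ is non-zero, and let $C$ be the first such commutator. By~\eqref{claim}, $[B,C]=0$ and $[Y,C]=-2\varepsilon C$. Thus
\begin{equation}\label{cy}
[D_y,C]=-2\varepsilon UC .
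\end{equation}

Otherwise $\xi_0$ commutes with all $\xi_j$. Applying $\ad A$ repeatedly, we find that all the $\xi_j$ commute with each other. Let $\xi_N=\sum_{i<N}h_i\xi_i$ be the first linear dependence among them. Commuting it with $\xi_j$ and with $Y$, we get $\xi_j(h_i)=Y(h_i)=0$. So the $h_i$ depend on $x,y$ only. Solving a linear system of ordinary differential equations in $x$, we obtain a non-zero field $C=\sum_{i<N}e_i(x,y)\xi_i$ with $[A,C]=0$. Since $[X,C]=-\varepsilon C$, it satisfies
\begin{equation}\label{cx}
[D_x,C]=-\varepsilon WC .
\end{equation}

\emph{Step 3.} Let $\nu=2\varepsilon$ in the case~\eqref{cy} and $\nu=\varepsilon$ in the case~\eqref{cx}. Choose $\mu(x,y)$ with $\mu_y=p-q$. The operators
\[ \nabla_x=\ad D_x+\nu(W+\mu),\qquad \nabla_y=\ad D_y+\nu U \]
on $V$ commute, because $D_x(U)=D_y(W+\mu)$ for~\eqref{B}. After multiplying $C$ by a function of $x,y$, we have $\nabla_yC=0$ or $\nabla_xC=0$. The two cases are treated alike, so let $\nabla_yC=0$.

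All the fields $\nabla_x^iC$ are annihilated by $\nabla_y$. Take the first linear dependence
\[ \nabla_x^NC=\sum_{i<N}h_i\nabla_x^iC \]
over the differential functions. Applying $\nabla_y$ gives $D_y(h_i)=0$. By Lemma~\ref{lmod} and Theorem~\ref{t1}, the source has no integrals, so $h_i=h_i(x)$. Solving a linear system in $x$ once more, we get a non-zero field $Z=\sum_{i<N}e_i(x)\nabla_x^iC$ with $\nabla_xZ=\nabla_yZ=0$. This field has the required properties.
\end{proof}

\begin{lemma}\label{lquot}
Let the source of a substitution $f$ have no first-order $x$-integral. Let $Z\in V$ be non-zero, with $[D_x,Z]$ and $[D_y,Z]$ proportional to $Z$. Then $f$ is a substitution $\tilde v=z(x,y,v,v_x)$ of type $(1,0)$ followed by another substitution. If $Z$ commutes with $D_x$ and $D_y$, we can take $z=v_x$ after a point transformation of $v$.
\end{lemma}

\begin{proof}
Write $[D_x,Z]=-\lambda Z$ and $[D_y,Z]=-\bar\lambda Z$. Then $D_y(\lambda)=D_x(\bar\lambda)$ and
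\[ Z(v_i)=(D_x+\lambda)^iZ(v),\qquad Z(\bar v_j)=(D_y+\bar\lambda)^jZ(v). \]
In particular, $Z(v)\ne0$. We rescale $Z$ so that $Z(v)=1$.

Suppose that $s=\ord_x\lambda\ge2$. Then $\ord_xZ(v_i)=s+i-1$, while the $x$-orders of the $Z(\bar v_j)$ are bounded. For large $N$, the function $D_x^N(f)$ has $x$-order $N+a$. So $Z(D_x^N(f))$ depends on $v_{N+a+s-1}$, which is impossible for $Z\in V$. Hence $\ord_x\lambda\le1$, and likewise $\ord_y\bar\lambda\le1$. The equality $D_y(\lambda)=D_x(\bar\lambda)$ now forces
\[ \lambda=\lambda(x,y,v,v_x),\qquad \bar\lambda=\bar\lambda(x,y,v,v_y). \]

On functions of $x,y,v,v_x,v_y$, the field $Z$ acts as $\partial_v+\lambda\partial_{v_x}+\bar\lambda\partial_{v_y}$. It has invariants $z(x,y,v,v_x)$ and $\bar z(x,y,v,v_y)$ with $z_{v_x}\bar z_{v_y}\ne0$. Total derivatives of invariants are invariants, so
\[ D_y(z)=\tilde Q(x,y,z,\bar z),\qquad D_x(\bar z)=\tilde P(x,y,z,\bar z). \]
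If $\tilde Q_{\bar z}=0$, the first equation yields a first-order $x$-integral. So $\bar z$ is a function of $x,y,z,D_y(z)$, and the second equation becomes an equation of the form~\eqref{hyp} for $z$.

The functions $x,y,v,D_x^i(z),D_y^j(\bar z)$, $i,j\ge0$, form a system of coordinates in which $Z=\partial_v$. Thus $\tilde v=z$ is a substitution of type $(1,0)$. Since $Z(f)=0$, the function $f$ is a differential function of $\tilde v$.

Finally, let the original field $Z$ commute with $D_x$, $D_y$, and put $\phi=Z(v)$. For the rescaled field we have $\lambda=D_x(\phi)/\phi$ and $\bar\lambda=D_y(\phi)/\phi$. The bounds on their orders give $\phi=\phi(x,y,v)$. A point transformation makes $\phi=1$. Then $\lambda=0$, and we can take $z=v_x$.
\end{proof}

We can now prove Theorem~\ref{t3} by induction on $r$. If $r\le2$, Lemma~\ref{lshift} brings $f$ to type $(0,0)$, $(1,0)$ or $(1,1)$. By Lemma~\ref{ltype}, a substitution of such a type is of first order. The inverses of the Laplace transformations used here are again Laplace transformations, so the theorem holds.

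If $r\ge3$, the source has no integrals by Theorems~\ref{t1}, \ref{t2} and Lemma~\ref{lmod}. Lemmas~\ref{lline} and~\ref{lquot} split off a factor $\tilde v=z(x,y,v,v_x)$. What remains is a substitution of rank $r-1$ onto the same target.

It remains to check the last claim of the theorem. If the target is linear, then so are its Laplace transforms. Hence the system of Lemma~\ref{lbil} is obtained from a linear system by point changes of $U$ and $W$. We show that these changes are affine. Before the changes, $P$ and $Q$ are affine in $(U,W)$, and the proof of Lemma~\ref{lbil} replaces $W$ by $P(x,y,U_0,W)$ and $U$ by $Q(x,y,U,W_0)$. So the system stays linear and reduces to~\eqref{L}. The last claims of Lemmas~\ref{lline} and~\ref{lquot} then give $z=v_x$. Theorem~\ref{t3} is proved.

\section{Examples}\label{exam}

\subsection{Orders of integrals of potential equations}

The equation $u_{xy}=\sqrt{1-u_y^2}$, considered in~\cite{St23}, has the integrals $u_{xx}+u$ and $\arcsin u_y-x$. They are of the smallest orders $(k,m)=(2,1)$. The equation has the conservation law~\eqref{hcl} with $\omega=u$ and $\varphi=-\sqrt{1-u_y^2}$. Since $\varphi=D_y(-u_x)$, Corollary~\ref{c1} gives $(k',m')=(2,1)$, whereas the bound of~\cite{St23} is $(3,1)$. This agrees with the observation in~\cite{St23} that the potential satisfies the original equation up to sign.

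For the Liouville equation, $(k,m)=(2,2)$. Take $\omega=e^u=D_x(u_y)$ and $\varphi=u_y^2/2$. If $\varphi=D_y(h)$, then $\ord_yh=0$ and $D_y(h)$ is affine in $u_y$, which is a contradiction. So the potential equation $v_{xy}=v_x\sqrt{2v_y}$ has $(k',m')=(3,1)$.

\subsection{The bound on the rank is attained}

The known substitution $u=\arcsin v_x+\arcsin v_y$ (cf.~\cite{KPZ}) has type $(1,1)$. It maps the equation $v_{xy}=\sqrt{1-v_x^2}\sqrt{1-v_y^2}$ onto the sine-Gordon equation $u_{xy}=-\sin u$. The latter has no integrals (see~\cite{ZhSok}), so it is non-exceptional by Theorem~\ref{t1}.

Its Laplace transform $z=u_y$ satisfies $z_{xy}=-z\sqrt{1-z_x^2}$. This equation is not affine in $z_x$, so the Laplace transformation cannot be repeated. By Lemma~\ref{lmod}, the sine-Gordon equation is point equivalent neither to a linear equation nor to~\eqref{bur}. Thus it is the target of a substitution of rank $2$ and of none of higher rank. The number $3$ in Theorem~\ref{t2} therefore cannot be lowered.

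\subsection{Indecomposable substitutions for an exceptional equation}

For any $N\ge1$, the formula
\begin{equation}\label{wave}
u=v_{N+1}+v_1^2/2+v_y
\end{equation}
defines a substitution of $v_{xy}=0$ onto $u_{xy}=0$. We show that every decomposition of~\eqref{wave} has a factor of rank at least $N$. For $N\ge3$, it is therefore not a composition of first-order substitutions.

A vertical field is determined by its values on $v,v_1,\dots,v_N,v_y$, and these values are arbitrary. The subspace $V_0=\{Z\in V: Z(v_y)=0\}$ is invariant under $\ad D_x$ and $\ad D_y$. Consider the linear forms $\phi_i(Z)=Z(v_{i+1})$. On $V_0$, the forms $\phi_0,\dots,\phi_{N-1}$ are independent and $\phi_N=-v_1\phi_0$.

Let $V'\subset V_0$ be an invariant subspace, and let
\begin{equation}\label{rel}
\phi_l+\sum_{i<l}\rho_i\phi_i=0
\end{equation}
be the first linear relation among the $\phi_i$ on $V'$. By the invariance, we may differentiate~\eqref{rel} using the rules $D_x\phi_i=\phi_{i+1}$ and $D_y\phi_i=0$. Hence $l$ is the dimension of the span of all the $\phi_i$ on $V'$. Also $D_y(\rho_i)=0$, so the $\rho_i$ depend on $x,v_1,v_2,\dots$ only.

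Suppose that $0<l<N$. We apply $D_x^{N-l}$ to~\eqref{rel}, reduce the result by~\eqref{rel}, and compare it with $\phi_N=-v_1\phi_0$. This gives
\[ D_x^{N-l}(\rho_0)+\dots=v_1,\qquad D_x^{N-l}(\rho_i)+\dots=0\quad(0<i<l), \]
where the dots denote polynomials in the $D_x^j(\rho_k)$ with $j<N-l$. If the largest $x$-order $s$ of the $\rho_i$ is positive, one of these equalities contains an uncancelled variable $v_{s+N-l}$. If all the $\rho_i$ depend on $x$ alone, the first equality fails. Thus $l=0$ or $l=N$.

A decomposition of~\eqref{wave} gives an increasing chain of invariant subspaces from $0$ to $V$, formed by the vertical fields of the partial compositions. The jumps of dimension in this chain are the ranks of the factors. For the intersections of these subspaces with $V_0$, the number $l$ passes from $0$ to $N$ in a single step. The rank of the corresponding factor is therefore at least $N$.

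\end{document}
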